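\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\E}{\mathbb{E}}
\let\Pr\relax
\DeclareMathOperator*{\Pr}{\mathbb{P}}

\title{A Simpler Proof of the Optimal Bounds for Approximate Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nelson and Yu showed that counting to $N$ with relative error $\eps$ and failure probability $\delta$ takes $\Theta(\min\{\log N,\ \log\log N+\log(1/\eps)+\log\log(1/\delta)\})$ bits of memory. We give a shorter, self-contained proof of their theorem. It includes the doubly exponential tail bound on the memory, and the lower bound against algorithms whose memory usage is random. For the upper bound, we apply a single Chernoff argument directly to the estimate kept by a floating-point counter. For the lower bound, the dependence on $\delta$ follows from the fact that deleting a loop from an execution cannot make it less likely, and the other two terms follow from one double count.
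\end{abstract}

\section{Introduction}\label{sec:intro}

An approximate counter receives $N$ increments and must then report an estimate $\hat N$ satisfying
\begin{equation}\label{eqn:approx}
  \Pr\left(|\hat N-N|>\eps N\right)<\delta .
\end{equation}
Morris \cite{Morris78} discovered that for constant $\eps$ and $\delta$ this needs only $O(\log\log N)$ bits. His counter stores an integer $X$ and raises it with probability $(1+a)^{-X}$ at each increment, where $a>0$ is a parameter; see \cite{Flajolet85} for a detailed study. If $a$ is chosen using Chebyshev's inequality, the failure probability costs $\log(1/\delta)$ bits. Nelson and Yu \cite{NelsonY22} proved that its true cost is exponentially smaller. Their main theorem is the following, where for $N\ge2$ we abbreviate
\[
  L(N)=\log\log N+\log(1/\eps)+\log\log(1/\delta).
\]

\begin{theorem}[{\cite[Theorem 1.1]{NelsonY22}}]\label{thm:main}
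There are universal constants $C,C',C'',c>0$ such that the following hold for all $\eps,\delta\in(0,1/2)$.
\begin{enumerate}
\item[(a)] Some counter satisfies \eqref{eqn:approx} for every $N$, and the number $M$ of bits it uses during $N\ge2$ increments obeys
\[
  \Pr(M>S)<\exp(-C'\exp(C''S))\qquad\text{for all } S>C\cdot L(N).
\]
\item[(b)] Let $n\ge2$. If a counter satisfies \eqref{eqn:approx} for every $N\in\{1,\dots,n\}$, then with probability greater than $1-\sqrt\delta$ it uses more than $c\cdot\min\{\log n,L(n)\}$ bits during $n$ increments.
\end{enumerate}
\end{theorem}

The probability $1-\sqrt\delta$ in (b) is the precise meaning given to ``with high probability'' in \cite[Theorem 3.1]{NelsonY22}. The contribution of this note is a simpler proof of both parts, with $C=20$, $C'=1/2$, $C''=1/3$ and $c=1/32$. No probabilistic inequality is assumed beyond Markov's inequality and the union bound. The proof also recovers the sharpest leading constants of \cite{NelsonY22}, in both directions (Theorem~\ref{thm:space} and Remark~\ref{rem:constants}).

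\subsection{Comparison with previous proofs}

Two proofs of the upper bound appear in \cite{NelsonY22}. The first uses a purpose-built algorithm that runs in epochs and rescales an auxiliary counter between them. It proves concentration for the length of each epoch, tracks the rounding errors, and takes a union bound over a decreasing sequence of failure probabilities. The second analyzes the Morris Counter. It bounds both tails of a sum of geometric waiting times with different means, and then converts these bounds on hitting times into a bound on the estimate. Price, in a remark recorded in that paper, observed that the calculation can be shortened by quoting properties of subgamma variables. Our proof needs no epochs, no waiting times and no conversion, and its whole moment generating function calculation is one line.

The lower bound of \cite{NelsonY22} first reduces to bounded memory by conditioning. It then derandomizes the counter, bounds the error of the derandomized counter, and pumps a cycle. The first of these steps is delicate, since conditioning on a whole execution can make the transition probabilities depend on time. Our proof works with the given counter throughout, and needs neither that reduction nor the derandomization. Aden-Ali, Han, Nelson and Yu \cite{AdenAliHNY24} gave another proof, by information complexity. Theirs extends to many counters, but it is longer and restricts $\eps$ in terms of $\delta$.

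Our ingredients are not new. The algorithm and its unbiased estimator are those of Cs\H{u}r\"os \cite{Csuros10}, who analyzed the variance; Wang \cite{Wang24} did the same for a multidimensional version. That Chernoff's argument needs only conditional means is classical \cite{Freedman75}; see Kuszmaul and Qi \cite{KuszmaulQ21} for the multiplicative form. Deleting loops is the downward half of the pumping lemma, and the idea of bringing pumping to this problem is due to Nelson and Yu. Our double count is a weighted form of their packing argument. Bajaj, Fu and Schweller \cite{BajajFS26} likewise prove separate accuracy and confidence lower bounds for a related Markov chain problem in tile assembly.

\subsection{Overview of approach}

Consider how the \emph{estimate} of a Morris-type counter moves. At each increment it jumps by some amount $g$ with probability $1/g$, so the final estimate is a sum of $N$ nonnegative terms of conditional mean $1$. The counter is built so that $g$ is at most about a $1/k$ fraction of the current estimate. Hence every term is $O(N/k)$, unless the estimate has already passed $2N$. Such a sum has relative error above $\eps$ with probability $e^{-\Omega(\eps^2k)}$. We may therefore take $k\approx\eps^{-2}\log(1/\delta)$, and the counter pays only $\log k$ bits for this choice.

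For the lower bound, consider a run of $3m$ increments that stays within a set of $m$ states and ends with a correct answer. Deleting its loops leaves a run of at most $m$ increments that is at least as likely and ends with the same answer, which is now wrong. So the original run had probability below $\delta$. There are only $m^{3m}$ state sequences, so $m$ cannot be much smaller than $\log(1/\delta)$. The terms $\log\log n$ and $\log(1/\eps)$ arise because one answer is correct for only a few values of $N$.

\subsection{Notation}

We write $\log$ for $\log_2$. A counter's \emph{state} is its memory content, a nonempty binary string, and $X_i$ denotes the state after $i$ increments. The initial state may be random. An increment moves from state $q$ to state $q'$ with some probability $P(q,q')$. A query computes an answer from the current state and fresh random bits. These rules may depend on $\eps$ and $\delta$, and in the lower bound also on $n$. The memory used during $N$ increments is the greatest length among $X_1,\dots,X_N$. An answer $z$ is \emph{correct for $N$} if $|z-N|\le\eps N$.

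\section{Upper bound for approximate counting}\label{sec:upper}

Section~\ref{sec:algo} proves Theorem~\ref{thm:main}(a). Section~\ref{sec:morris} notes that the same accuracy proof covers the Morris Counter.

\subsection{Algorithm description and analysis}\label{sec:algo}

Set
\[
  k=\left\lceil 24\,\eps^{-2}\log(1/\delta)\right\rceil,\qquad
  g(x)=2^{\lfloor x/k\rfloor},\qquad
  f(x)=\sum_{y=0}^{x-1}g(y).
\]
Algorithm~\ref{algo:main} stores one integer $X$, in binary.

\begin{algorithm}[H]
\caption{The floating-point counter of \cite{Csuros10}.}\label{algo:main}
\begin{algorithmic}[1]
  \State \textbf{Init():} $X\leftarrow 0$
  \State \textbf{Increment():} with probability $1/g(X)$, set $X\leftarrow X+1$
  \State \textbf{Query():} \Return $\hat N=f(X)$
\end{algorithmic}
\end{algorithm}

If $x=jk+r$ with $0\le r<k$, then $f(x)=k(2^j-1)+r2^j$. In particular,
\begin{equation}\label{eqn:gap}
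  f(x)\ge k\,(g(x)-1).
\end{equation}

\begin{theorem}\label{thm:correct}
For every $N$, Algorithm~\ref{algo:main} satisfies $\Pr(|\hat N-N|>\eps N)\le 2e^{-\eps^2k/12}$.
\end{theorem}

For our $k$ this is less than $2\delta^2<\delta$, which gives \eqref{eqn:approx}.

\begin{proof}
The counter is exact for $N\le k$. Let $N>k$ and $b=3N/k$, and define
\[
  D_i=\begin{cases} f(X_i)-f(X_{i-1}) & \text{if } g(X_{i-1})\le b,\\ 1&\text{otherwise,}\end{cases}
  \qquad\qquad Y=\sum_{i=1}^N D_i .
\]
If the second case never occurs, then $Y=\hat N$. If it first occurs at step $i$, then \eqref{eqn:gap} gives $Y\ge f(X_{i-1})>k(b-1)>2N$. So it suffices to bound $\Pr(|Y-N|>\eps N)$.

In the first case, $D_i$ equals $g(X_{i-1})$ with probability $1/g(X_{i-1})$ and is $0$ otherwise. Thus in both cases $D_i$ lies in $[0,b]$ and has mean $1$ given the past. Let $|\lambda|\le1/b$. Since $e^u\le1+u+u^2$ for $|u|\le1$, and $D_i^2\le bD_i$,
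\[
  \E\left[e^{\lambda D_i}\mid X_0,\dots,X_{i-1}\right]\le 1+\lambda+\lambda^2b\le e^{\lambda+\lambda^2b}.
\]
Applying this for $i=N,\dots,1$ gives $\E e^{\lambda(Y-N)}\le e^{\lambda^2bN}$. By Markov's inequality with $\lambda=\pm\eps/(2b)$, each of the two tails has probability at most
\[
  e^{\lambda^2bN-|\lambda|\eps N}=e^{-\eps^2N/(4b)}=e^{-\eps^2k/12}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:space}
Let $N\ge2$ and $s\ge0$. Except with probability at most $2^{-2^s}$, the memory used by Algorithm~\ref{algo:main} during $N$ increments satisfies
\[
  M\le\log\log N+2\log(1/\eps)+\log\log(1/\delta)+8+s .
\]
\end{theorem}

This gives the tail bound in Theorem~\ref{thm:main}(a). Indeed, the three terms of $L(N)$ are nonnegative and $L(N)>1$, so the right side is at most $10L(N)+s$. For $S>20L(N)$, take $s=S/2$ to get $\Pr(M>S)\le2^{-2^{S/2}}<\exp(-\frac12e^{S/3})$.

\begin{proof}
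Let $j=\lceil\log N+2^s\rceil\le3\cdot2^s\log N$. For $X$ to exceed $jk$, one of the $N$ increments must move it from $jk$ to $jk+1$. This has probability at most $N2^{-j}\le2^{-2^s}$. Otherwise $M\le\log(2jk)$, and the claim follows from $k\le25\,\eps^{-2}\log(1/\delta)$ and $2\cdot3\cdot25<2^8$.
\end{proof}

\begin{remark}
Charging for working memory changes only the constants in Theorem~\ref{thm:main}(a). An increment flips $\lfloor X/k\rfloor$ fair coins and checks that all are heads, which takes $O(M+\log k)$ bits, including the storage of $k$. As in \cite{NelsonY22}, a query returns the estimate in compressed form. Here that form is the pair $(j,r)$ with $X=jk+r$, which stands for $(k+r)2^j-k$.
\end{remark}

\subsection{Morris Counter analysis}\label{sec:morris}

For $N>k$, the proof of Theorem~\ref{thm:correct} uses nothing about $g$ except $g\ge1$ and \eqref{eqn:gap}, and it does not need $k$ to be an integer. The Morris Counter is Algorithm~\ref{algo:main} with $g(x)=(1+a)^x$ and $f(x)=((1+a)^x-1)/a$. For this choice, \eqref{eqn:gap} is an equality with $k=1/a$. Hence for every $N>1/a$ the Morris Counter fails with probability at most $2e^{-\eps^2/(12a)}$. Up to constants, this is the accuracy bound behind \cite[Theorem 1.2]{NelsonY22}, where smaller $N$ are handled by a separate exact counter.

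\section{Space lower bound}\label{sec:lower}

We first bound the number of states, and then convert to bits.

\begin{theorem}\label{thm:lower}
Let $\eps,\delta\in(0,1/2)$, and suppose a counter satisfies \eqref{eqn:approx} for every $N\in\{1,\dots,n\}$. Let $Q$ be a set of $m$ states such that the event $\mathcal E=\{X_1,\dots,X_n\in Q\}$ has probability at least $\sqrt\delta$. Then
\begin{enumerate}
\item[(i)] $3m>n$ or $m^{3m}+1>1/\sqrt\delta$, and
\item[(ii)] $16m\ge\sum_{N=1}^n 1/(1+\eps N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose $3m\le n$, and call an answer \emph{large} if it exceeds $3m/2$. Since $\eps<1/2$, every answer correct for $3m$ is large, and no answer correct for some $t\le m$ is large. Let $\ell(q)$ be the probability that a query in state $q$ gives a large answer. The probability that the counter begins with the path $q_1,\dots,q_t$ and then gives a large answer is
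\[
  W(q_1,\dots,q_t)=\Pr(X_1=q_1)\,P(q_1,q_2)\cdots P(q_{t-1},q_t)\,\ell(q_t).
\]
For $t\le m$ this event is a failure, so $W<\delta$. A longer path in $Q$ has $q_i=q_j$ for some $i<j$. Deleting $q_{i+1},\dots,q_j$ only removes factors from the product, and so cannot decrease $W$. By induction on the length, $W<\delta$ for \emph{every} path in $Q$. On $\mathcal E$, either the answer after $3m$ increments is wrong, or the counter follows one of $m^{3m}$ paths in $Q$ and gives a large answer. Hence $\sqrt\delta\le\Pr(\mathcal E)<\delta+m^{3m}\delta$.

(ii) Give each $N\in\{1,\dots,n\}$ the weight $w(N)=1/(1+\eps N)$. The values for which a fixed answer $z$ is correct have total weight at most $4$. Indeed, if $N_0$ is the least of them, then each of them satisfies $(1-\eps)N\le z\le(1+\eps)N_0$, and so $N\le(1+4\eps)N_0$. Thus there are at most $1+4\eps N_0$ of them, each of weight at most $1/(1+\eps N_0)$.

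Let $p(q,N)$ be the probability that a query in state $q$ is correct for $N$. Averaging over the answer gives $\sum_Nw(N)p(q,N)\le4$ for each $q$. On the other hand, for each $N\le n$,
\[
  \sum_{q\in Q}p(q,N)\ \ge\ \Pr(\text{a query in state $X_N$ is correct for $N$}\mid\mathcal E)\ \ge\ 1-\frac{\delta}{\Pr(\mathcal E)}\ \ge\ 1-\sqrt\delta\ >\ \frac14 .
\]
Multiplying by $w(N)$ and summing over $N$ yields $4m\ge\frac14\sum_Nw(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Suppose the counter uses at most $S$ bits with probability at least $\sqrt\delta$. Then $S\ge1$, and Theorem~\ref{thm:lower} applies to the $m<2^{S+1}$ states of length at most $S$. The sum in (ii) is at least $\sum_{N\le n}1/(2N)\ge\frac13\log n$. It is also at least $n/(1+\eps n)\ge\frac12\min\{n,1/\eps\}$. Since $m^{3m}+1\le2^{3m^2}$, part (i) gives $3m>n$ or $6m^2>\log(1/\delta)$. Together,
\[
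  48m\ \ge\ \min\left\{n,\ \max\left\{\log n,\ 1/\eps,\ \sqrt{\log(1/\delta)}\right\}\right\}.
\]
The logarithm of the inner maximum is at least $L(n)/4$. Therefore $8S\ge S+7>\log(48m)\ge\frac14\min\{\log n,L(n)\}$, that is, $S>\frac1{32}\min\{\log n,L(n)\}$.
\end{proof}

\begin{remark}\label{rem:constants}
Theorem~\ref{thm:lower} also gives the leading constants of \cite[Theorem 3.1]{NelsonY22}. Taking logarithms twice in (i) shows, as $\delta\to0$, that
\[
  S\ge\min\{\log n-O(1),\ \log\log(1/\delta)-O(\log\log\log(1/\delta))\}.
\]
If $\eps\ge1/\sqrt n$, the terms with $N\ge\sqrt n$ contribute $\Omega(\eps^{-1}\log n)$ to the sum in (ii). If $\eps<1/\sqrt n$, then $\log\log n\le1+\log\log(1/\eps)$, and we use the bound $\frac12\min\{n,1/\eps\}$ on that sum. In either case,
\[
  S\ge\min\{\log n,\ \log\log n+\log(1/\eps)-\log\log(1/\eps)\}-O(1).
\]
\end{remark}

\end{document}
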